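\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\B}{\mathrm B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[The critical ratio for the beta formula]{Hilbert matrix norms on weighted Bergman spaces: the critical ratio for the beta formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Hcal$ be the Hilbert matrix operator on $A^p_\alpha$, where $1<\alpha+2<p$, and put $a=(\alpha+2)/p$. Karapetrovi\'c's beta formula
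\[
 \norm{\Hcal}_{A^p_\alpha\to A^p_\alpha}=\B(a,1-a)
\]
was recently shown to hold for $p=2,4,6,8,10$ and to fail, for one value of $a$, when $p\ge1100000$. We prove that, for fixed $a$, it holds for every $p$ if and only if
\[
 (a-\tfrac12)\,\B(\tfrac12,1-a)\le1,
\]
that is, $a\le a_*=0.712\ldots$. For each $a>a_*$ we locate the passage from validity to failure within a factor of $12$, and asymptotically as $a\to1$. In particular, the formula is true for every real $p\le2000$ with any admissible weight, and for every $-1<\alpha\le1400$ with any admissible exponent. It is false for $a=4/5$ and every $p\ge15000$.
\end{abstract}

\maketitle

\section{Introduction and main results}

For $\alpha>-1$, the weighted Bergman space $A^p_\alpha$ consists of the analytic functions on the unit disk $\D$ for which
\[
 \norm f_{A^p_\alpha}^p=\frac{\alpha+1}{\pi}\int_\D|f(z)|^p(1-|z|^2)^\alpha\dd x\dd y<\infty .
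\]
The Hilbert matrix $(1/(n+k+1))_{n,k\ge0}$, acting on Taylor coefficients, induces the operator
\[
 \Hcal f(z)=\int_0^1\frac{f(t)}{1-tz}\dd t .
\]
It is bounded on $A^p_\alpha$ exactly when $1<\alpha+2<p$ \cite{JK}. We call such pairs admissible and write
\[
 a=\frac{\alpha+2}{p},\qquad B_a=\B(a,1-a)=\frac{\pi}{\sin\pi a}.
\]
Karapetrovi\'c \cite[Theorem 1.1]{K18} proved that $\norm\Hcal_{A^p_\alpha\to A^p_\alpha}\ge B_a$ for all admissible pairs, and he conjectured the \emph{beta formula}
\begin{equation}\label{eq:beta}
 \norm\Hcal_{A^p_\alpha\to A^p_\alpha}=B_a .
\end{equation}

The formula is known for $\alpha=0$ \cite{BK}, for $a\le1/2$ \cite{K18,Dai24}, and for $\alpha=1$ and $0<\alpha\le1/47$ \cite{Dai24}. For general $\alpha\ge0$ the range was enlarged in \cite{LMW21,K21,Dai24} and by Bao, Tian, and Wulan \cite{BTW}, whose bound on $a$ tends to $2/3$ as $p\to\infty$. The range $-1<\alpha<0$, $a>1/2$ is listed as open in \cite{BTW}.

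The closest earlier work is that of Wulan, Zhou, and Zhu \cite{WZZ}. They proved \eqref{eq:beta} for $p=2,4,6,8,10$, and for $p=2m$ with $a\le m/(2m-1)$. They also disproved it for $a=0.800001$ and $p\ge1100000$. Their paper leaves $p=12$ undecided. The problem of finding the full range of validity is posed, for a family of operators containing $\Hcal$, in \cite{LLPWZ}.

The range turns out to be governed by the endpoint $p=\infty$, which is the Korenblum space with norm $\sup(1-|z|^2)^a|f(z)|$. There the norm of $\Hcal$ is $B_a$ for $a\le2/3$ \cite{LMW19}, and Dai \cite{Dai22} found a transition beyond which it is larger. The function
\[
 b=b(a)=(a-\tfrac12)\,\B(\tfrac12,1-a)
\]
increases from $0$ to $\infty$ on $(1/2,1)$. Let $a_*=0.712\ldots$ be the solution of $b(a)=1$. For $a_*<a<1$ put
\begin{equation}\label{eq:eta}
 \delta=\left(\frac{b-1}{(2a-1)B_a}\right)^{1/(1-a)},\qquad
 \eta=\eta(a)=\frac{(2a-1)(1-a)}{2a}\,\delta .
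\end{equation}
We shall see that the size of $p\eta$ decides whether \eqref{eq:beta} holds.

\subsection{Main results}
We begin with the negative result.

\begin{theorem}\label{thm:fail}
Let $a_*<a<1$ and $\alpha=ap-2$. Then $\norm\Hcal_{A^p_\alpha\to A^p_\alpha}>B_a$ whenever
\[
 p\,\eta(a)\ge\frac32\log\frac1{1-a}.
\]
For $a=4/5$ the strict inequality holds for every real $p\ge15000$.
\end{theorem}

The positive results require no arithmetic condition on $p$ and include the negative weights.

\begin{theorem}\label{thm:hold}
The beta formula holds for an admissible pair $(p,\alpha)$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $a\le a_*$;
\item $a>a_*$ and $\displaystyle p\,\eta(a)\le0.97\log\Big(1+\frac{2a-1}{8(1-a)}\Big)$;
\item $p\le2000$;
\item $\alpha\le1400$.
\end{enumerate}
\end{theorem}

So \eqref{eq:beta} holds for all $p>1/a$ if and only if $a\le a_*$. For $a>a_*$, let $p_-(a)$ be the infimum of the exponents for which it fails, and let $p_+(a)$ be the supremum of those for which it holds.

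\begin{theorem}\label{thm:transition}
For $a_*<a<1$,
\[
 \frac18\log\frac1{1-a}\le\eta(a)\,p_-(a)\le\eta(a)\,p_+(a)\le\frac32\log\frac1{1-a}.
\]
As $a\uparrow1$,
\[
 p_-(a)\sim p_+(a)\sim\frac{e^2}{2}\,\frac{2^{1/(1-a)}}{1-a}\log\frac1{1-a}.
\]
Moreover, $B_a\le\norm\Hcal_{A^p_\alpha\to A^p_\alpha}\le1.0002\,B_a$ for every admissible pair.
\end{theorem}

We do not prove that $p_-(a)=p_+(a)$; see Section \ref{sec:scope}.

The proofs start from the weighted-composition representation of Diamantopoulos and Siskakis \cite{DS}. Combining it with Minkowski's inequality and concavity is standard in the papers cited above. From \cite{WZZ} we take the use of a Schur test verified through sign changes, and the choice of $(1-z^2)^{-a}$ as the basic profile. The new ingredients are a pointwise estimate by the loss in the vertical integral means, a Schur test that ties every $p\ge4$ to the Korenblum endpoint, and test functions spread over many scales.

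\subsection*{Organization of the paper}
Section \ref{sec:prelim} moves the problem to a half-plane and studies the Korenblum profile. Theorem \ref{thm:hold} is proved in Section \ref{sec:positive}, and Theorems \ref{thm:fail} and \ref{thm:transition} in Section \ref{sec:failure}. Section \ref{sec:scope} says what is left open. Elementary inequalities and the remaining numerical checks are in Appendices \ref{app:beta} and \ref{app:num}.

\section{Preliminaries and the half-plane reduction}\label{sec:prelim}

Throughout,
\[
 \gamma=\alpha+2=ap,\qquad \eps=1-a,\qquad \rho=2a-1 .
\]
The symbol $\E$ denotes integration in $s$ against the probability measure
\[
 \frac{s^{a-1}\dd s}{B_a(1+s)},\qquad s>0 .
\]

\subsection{The half-plane model}
Put $z=(w-1)/(w+1)$ and $g(w)=(w+1)^{-2a}f(z)$, where $w=\xi+i\tau$ and $\xi>0$. Up to a constant factor, $\norm f^p_{A^p_\alpha}$ equals
\[
 \norm g^p=\int_0^\infty M(\xi)\,\xi^{\gamma-2}\dd\xi,\qquad
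 M(\xi)=M_g(\xi)=\int_\R|g(\xi+i\tau)|^p\dd\tau .
\]
Subharmonicity gives $M(\xi)\le C\xi^{1-\gamma}\norm g^p$. Hence $g$ lies in the Hardy space $H^p$ of each half-plane $\xi>t>0$, and $M$ is decreasing \cite[Chapter 11]{Duren}. The usual point evaluation bound, stated for instance in \cite[Section 4]{WZZ}, takes the form
\begin{equation}\label{eq:point}
 4\pi|g(\xi+i\tau)|^p\le(\gamma-1)\,\xi^{-\gamma}\norm g^p .
\end{equation}

In these coordinates $\Hcal$ becomes
\[
 Kg(w)=(w+1)^{-\rho}\int_1^\infty\frac{(u+1)^\rho g(u)}{u+w}\dd u .
\]
By \eqref{eq:point} the integrand is $O(|u|^{a-2})$ in closed subsectors. We may therefore turn the path to the ray $u=1+s(w+1)$, which gives
\begin{equation}\label{eq:K}
 Kg(w)=B_a\,\E\big[s^a(1+2/v)^\rho g(1+v)\big],\qquad v=s(w+1).
\end{equation}
This is the representation of \cite{DS}.

For real $\xi>0$ we write $x=1/(1+\xi)\in(0,1)$, so that $v=s/x$ and $s\xi=v(1-x)$. If $g(w)=w^{-a}\phi(w)$, then
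\begin{equation}\label{eq:real}
 \xi^aKg(\xi)=B_a(1-x)^a\,\E\big[\Phi(v)\phi(1+v)\big],\qquad
 \Phi(v)=\frac{(1+2/v)^\rho}{(1+1/v)^{a}} .
\end{equation}
Note that
\begin{equation}\label{eq:Phi}
 \Phi(v)=\Big(1+\frac1{1+v}\Big)^\rho(1+1/v)^{-\eps}\le1+\frac1{1+v}.
\end{equation}

\subsection{The Korenblum profile}
Let $1/2<a<1$. The choice $\phi=1$ corresponds to a multiple of $(1-z^2)^{-a}$ and leads to
\begin{equation}\label{eq:R}
 R(x)=(1-x)^a\,\E\,\Phi(s/x)=\frac{(1-r^2)^a}{B_a}\int_0^1\frac{(1-t^2)^{-a}}{1-rt}\dd t,\qquad r=1-2x .
\end{equation}
The last assertion of the next lemma belongs to the Korenblum theory of \cite{LMW19,Dai22}. We include a proof because we need the differential equation.

\begin{lemma}\label{lem:ode}
We have $R\le0.6$ on $[1/2,1)$. For $0<x<1/2$,
\begin{equation}\label{eq:ode}
 (1-2x)R'=2\rho(\kappa-R),\qquad\kappa(x)=\frac{b-1+2x}{\rho B_a}\,\big(4x(1-x)\big)^{-\eps},
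\end{equation}
and
\begin{equation}\label{eq:Rint}
 R(x)-1=2\rho\int_0^x\frac{(1-2x)^\rho}{(1-2t)^{\rho+1}}\,\big(\kappa(t)-1\big)\dd t .
\end{equation}
If $a\le a_*$, then $R\le1$ on $(0,1)$.
\end{lemma}

\begin{proof}
Let $U(r)=\sum u_nr^n$ be the integral in \eqref{eq:R}, so that $u_n=\frac12\B(\frac{n+1}2,\eps)$. For $r\le0$ we have $R\le u_0/B_a=b/(\rho B_a)<0.6$ by \eqref{eq:5902}. The relations $(n+1+2\eps)u_{n+2}=(n+1)u_n$, $\rho u_0=b$ and $2\eps u_1=1$ give
\[
 r(1-r^2)U'=(\rho+r^2)U+r-b,
\]
which is \eqref{eq:ode}. Dominated convergence gives $R(0+)=1$, and \eqref{eq:Rint} follows. If $b\le1$ and $x<1/2$, then $b-1+2x\le2bx$ and $4x(1-x)\ge2x$. Hence $\kappa\le b/(\rho B_a)<1$, and $R\le1$.
\end{proof}

Now let $a>a_*$. Appendix \ref{app:num} shows that
\begin{equation}\label{eq:small}
 \eps<0.29,\qquad\rho>0.42,\qquad\delta\le1/500 .
\end{equation}
Consequently $\eta\le\eps/1000$, $\eta<1.72\cdot10^{-4}$ by \eqref{eq:elem}, and
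\[
 \omega:=1.2\,\delta+0.26\,\delta^a/\rho\le0.01 .
\]
Also $\delta\le0.6^{1/\eps}$ by \eqref{eq:5902}, so $\omega\to0$ as $a\to1$. We rescale by $x=\delta y/4$ and put
\[
 \psi(y)=\frac{y^a-ay}{\eps}=y\Big(1+\frac{y^{-\eps}-1}{\eps}\Big),\qquad\psi_0(y)=y(1-\log y).
\]
The function $\psi$ has its maximum $1$ at $y=1$. It increases with $\eps$, and $\psi\ge\psi_0$.

\begin{lemma}\label{lem:shape}
Let $a>a_*$ and $x=\delta y/4\in(0,1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $y\le20$, then $|R-1-\eta\psi(y)|\le\omega\eta(y+y^2)$.
\item We have $R\le1+(1+3\omega)\eta$ everywhere, $R<1$ for $y\ge4$, and $R\le1-15.8\eta$ for $y\ge20$.
\item Put $\vartheta=e^{-4\omega}$. If $y\le\vartheta e$, then $\log R\ge\dfrac{\vartheta\eta}{1+\eta}\,\psi_0(y/\vartheta)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $x\le0.01$. By \eqref{eq:eta},
\[
 \kappa=\Big(y^{-\eps}+\frac{(\delta y)^a}{2\rho B_a}\Big)(1-x)^{-\eps}.
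\]
Since $1/B_a\le\eps$ and $(1-x)^{-\eps}\le1+1.02\eps x$, this gives
\begin{equation}\label{eq:kappa}
 0\le\kappa-y^{-\eps}\le\eps y^a\big(0.26\delta+0.502\delta^a/\rho\big)\le0.02\,\eps y^a .
\end{equation}
The fraction in \eqref{eq:Rint} differs from $1$ by at most $2x/(1-2x)\le0.515\delta y\le 0.021$. Moreover
\[
 2\rho\dd x=\frac{a\eta}{\eps}\dd y,\qquad\psi'(y)=\frac{a(y^{-\eps}-1)}{\eps},\qquad\int_0^y|\psi'|\le2+2y .
\]
For the last bound, use $|\psi'(y)|\le\log y$ on $[1,20]$. Thus \eqref{eq:Rint} yields
\[
 \Big|\frac{R-1}\eta-\psi(y)\Big|\le1.03\,\delta(y+y^2)+0.511\big(0.26\delta+0.502\delta^a/\rho\big)y^{1+a}\le\omega(y+y^2).
\]

(b) For $y\le1$, part (a) gives $R\le1+(1+2\omega)\eta$. On $[1,4]$ we have $\psi''\le-0.1$. With $u=y-1$ it follows that
\[
 \psi(y)+\omega(y+y^2)\le1+\omega(2+3u-4u^2)\le1+3\omega .
\]
The function $\psi(y)/y+0.01(1+y)$ is convex. Taking $\eps=0.29$ shows that it is below $-0.09$ at $y=4$ and below $-0.79$ at $y=20$. This proves the claims for $y\le20$.

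As a function of $r=1-2x$, $\kappa$ has a derivative with the sign of $\rho r^2+2\eps br-1$. So its maximum on any subinterval of $(0,1/2]$ is attained at an endpoint. We have $\kappa(1/2)<0.6$. At $y=20$, \eqref{eq:kappa} and $20^{-\eps}\le1-2\eps$ give $\kappa\le1-\eps$. Hence $\kappa\le1-15.8\eta$ between these two points, and by \eqref{eq:ode} the bound $R\le1-15.8\eta$ persists up to $x=1/2$. Beyond that point $R\le0.6$.

(c) Since $1+y\le4$, part (a) gives $R-1\ge\eta y(1-4\omega-\log y)=\vartheta\eta\,\psi_0(y/\vartheta)$. The right side lies in $[0,\eta]$, and $\log(1+u)\ge u/(1+\eta)$ on that interval.
\end{proof}

\section{Proofs of the positive results}\label{sec:positive}

In view of Karapetrovi\'c's lower bound, we only have to show that $\norm K\le B_a$. For $v>0$ let
\[
 J(v)=\int_\R\Big|1+\frac2{v+i\tau}\Big|^{p\rho}|g(1+v+i\tau)|^p\dd\tau .
\]
Minkowski's inequality on a vertical line, applied to \eqref{eq:K}, gives
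\begin{equation}\label{eq:mink1}
 M_{Kg}(\xi)^{1/p}\le B_a\,\E\big[s^{a-1/p}J(s+s\xi)^{1/p}\big].
\end{equation}
Apply it once more in $\xi$, substitute $t=s\xi$, and use Jensen's inequality. The result is
\begin{equation}\label{eq:mink2}
 \norm{Kg}^p\le B_a^p\int_0^\infty\E J(s+t)\,t^{\gamma-2}\dd t .
\end{equation}
If $a\le1/2$, then $J(s+t)\le M(1+s+t)\le M(t)$, which recovers the known result in that range. From now on $a>1/2$.

\subsection{The exponents \texorpdfstring{$p\le4$}{p<=4}}
The factor $|1+2/(v+i\tau)|^{p\rho}$ now exceeds $1$. We pay for the excess with the decrease of $M$. Put
\[
 S(\xi)=\sup_\tau|g(\xi+i\tau)|^p,\qquad D(t)=M(t)-\E M(1+s+t),\qquad\mathcal D=\int_0^\infty D(t)\,t^{\gamma-2}\dd t .
\]

\begin{lemma}\label{lem:excess}
Let $0<\nu\le2$ and $k=\max(\nu,2\nu-1)$. For $v>0$,
\[
 \int_\R\Big(\Big|1+\frac2{v+i\tau}\Big|^{2\nu}-1\Big)\dd\tau\le4\pi\nu(1+1/v)^k .
\]
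\end{lemma}

\begin{proof}
Let $\nu<1$, and let $\mu$ be the probability measure on $(0,1)$ with density proportional to $y^{-\nu}(1-y)^\nu$. Euler's integral gives $(1+2/\zeta)^\nu=1+2\nu\int(\zeta+2y)^{-1}\dd\mu(y)$. Expanding the squared modulus, we find that the left side equals
\[
 4\pi\nu+4\pi\nu^2\iint\frac{\dd\mu(y)\dd\mu(y')}{v+y+y'}\le4\pi\nu\Big(1+\nu\int\frac{\dd\mu(y)}{v+y}\Big)=4\pi\nu(1+1/v)^\nu .
\]
For $\nu=1$ the left side is $4\pi(1+1/v)$. For $\nu=2$ it is $8\pi(1+1/v)(1+1/v+1/v^2)\le8\pi(1+1/v)^3$. The left side divided by $\nu$ is log-convex in $\nu$, because $((1+Y)^\nu-1)/\nu=\int_0^Y(1+t)^{\nu-1}\dd t$. This covers $1<\nu<2$.
\end{proof}

\begin{lemma}\label{lem:loss}
For $t,d>0$,
\begin{equation}\label{eq:slice}
 4\pi S(t+d)\le\B(d,a)\,D(t).
\end{equation}
For $X\ge1$,
\begin{equation}\label{eq:global}
 4\pi S(X)\le\Theta\,(\gamma-1)X^{\eps-\gamma}\,\mathcal D,
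\end{equation}
where one may take $\Theta=p$ in all cases, and $\Theta=2^\eps\eps B_a$ if $\gamma\ge2$.
\end{lemma}

\begin{proof}
Let $h$ be the outer $H^2$ function in the half-plane $\xi>t$ with $|h|^2=|g|^p$ on the boundary. Then $|g|^p\le|h|^2$ inside. By the Paley--Wiener theorem, $h(t+w)=\int_0^\infty e^{-\lambda w/2}H(\lambda)\dd\lambda$ for some $H\in L^2$, and Plancherel's theorem gives
\[
 D(t)\ge4\pi\int_0^\infty P(\lambda)|H(\lambda)|^2\dd\lambda,\qquad P(\lambda)=1-\E e^{-\lambda(1+s)} .
\]
Here $P'(\lambda)=\lambda^{-a}e^{-\lambda}/\Gamma(\eps)$. Both $P$ and $(1-e^{-\lambda})^\eps$ increase from $0$ to $1$, and the ratio of their derivatives is decreasing. Hence $P\ge(1-e^{-\lambda})^\eps$, which is an inequality of Alzer \cite{Alzer}. By Cauchy--Schwarz,
\[
 4\pi|h(t+d+i\tau)|^2\le D(t)\int_0^\infty e^{-\lambda d}(1-e^{-\lambda})^{-\eps}\dd\lambda=\B(d,a)D(t).
\]
This is \eqref{eq:slice}.

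For $0<t<X$, \eqref{eq:slice} and \eqref{eq:Bd} give $4\pi(X-t)S(X)\le X^\eps D(t)/a$. Integration against $t^{\gamma-2}$ over $(0,X)$ yields \eqref{eq:global} with $\Theta=\gamma/a=p$.

Let $\gamma\ge2$. Then $t^{\gamma-2}\le(1+s+t)^{\gamma-2}$, so
\[
 \mathcal D\ge\int_0^\infty M(\xi)\,\xi^{\gamma-2}\,\E\mathbf 1_{\{1+s\ge\xi\}}\dd\xi\ge\frac1{\eps B_a}\int_0^\infty M(\xi)\,\xi^{\gamma-2}(1+\xi)^{-\eps}\dd\xi .
\]
The second step uses $s^{a-1}\ge(1+s)^{a-1}$ when $\xi>1$, and $\eps B_a\ge1$ when $\xi\le1$. Apply \eqref{eq:point} to $g(w)(1+w-i\tau)^{-\eps/p}$ at the point $X+i\tau$. Since $1+X\le2X$, the second value of $\Theta$ follows.
\end{proof}

\begin{proposition}\label{prop:small}
The beta formula holds for all admissible pairs with $p\le4$.
\end{proposition}

\begin{proof}
Put $\nu=p\rho/2<2$, take $k$ from Lemma \ref{lem:excess}, and write $X=1+s+t$. Then
\[
 J(s+t)\le M(X)+4\pi\nu S(X)+4\pi\nu S(X)\sum_{n\ge1}\frac{(k)_n}{n!}X^{-n}.
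\]
Insert this in \eqref{eq:mink2}. The first term contributes $\norm g^p-\mathcal D$. We shall bound the other two by $T_1\mathcal D$ and $T_2\mathcal D$ with $T_1+T_2<1$.

By \eqref{eq:slice} with $d=1+s$, \eqref{eq:Bd}, and $\E(1+s)^{-a}=1/(aB_a)$, we may take
\[
 T_1=\frac{\nu}{a^2B_a}.
\]
For the third term we use \eqref{eq:global}. With $c=a+\gamma-1$,
\[
 \int_0^\infty\E X^{\eps-\gamma-n}\,t^{\gamma-2}\dd t=\frac{\B(\gamma-1,n+a)\B(a,n+1)}{B_a}=\frac{\B(\gamma-1,a)}{B_a}\,\frac{n!}{(c)_n(a+n)} .
\]
We have $c-k=p/2-\eps>0$ if $\nu\le1$, and $c-k=a+p\eps>0$ if $\nu>1$. A telescoping sum gives
\[
 \sum_{n\ge1}\frac{(k)_n}{(c)_n(a+n)}\le\max(1,k)\sum_{n\ge1}\frac{(k)_{n-1}}{(c)_n}=\frac{\max(1,k)}{c-k}.
\]
By \eqref{eq:Bd} we may therefore take
\[
 T_2=\frac{\nu\,\Theta\max(1,k)\max(1,\gamma-1)^\eps}{aB_a(c-k)} .
\]
The estimates below use \eqref{eq:elem}.

Suppose first that $\gamma\le2$. Then $p\le2/a$ and $\nu\le\rho/a<1$. With $\Theta=p$ we get $T_2=\rho p^2/(aB_a(p-2\eps))$. This increases with $p$, since $p>1/a\ge4\eps$. Hence
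\[
 T_1+T_2\le\frac{\rho}{a^2B_a}\Big(\frac1a+\frac2{1-a\eps}\Big)\le\frac4\pi\Big(\frac14+\frac83\cdot0.1716\Big)<0.91 .
\]

Suppose next that $\gamma\ge2$, and take $\Theta=2^\eps\eps B_a$. Since $\nu\le2\rho$, we have $T_1\le\frac8\pi\cdot0.1716<0.437$. Also $2(\gamma-1)\le6-8\eps$. If $\nu\le1$, then $\nu/(c-k)\le\rho/(1-a\eps)\le4\rho/3$, and
\[
 T_2\le\frac43\,\frac{\rho\eps}a\big(1+\eps(5-8\eps)\big)<0.41 .
\]
If $\nu>1$, then $\eps<1/4$, $k\le3-8\eps$, $\nu/(c-k)\le2\rho/(1+3\eps)$, and $6^\eps\le1+3\eps$. Hence
\[
 T_2\le2\eps(3-8\eps)\le9/16=0.5625 .
\]
In every case $T_1+T_2<1$.
\end{proof}

\subsection{A Schur test for \texorpdfstring{$p\ge4$}{p>=4}}
Functions on $(0,1)$ are extended by zero to $[1,\infty)$. Put
\[
 j=\max(3a-2,0),\qquad A=1.77\cdot4^aj,\qquad\ell_1(x)=(1-x)^{2\rho}(1+Ax^a).
\]
Note that $2\rho-j=\min(a,2\rho)$.

\begin{proposition}\label{prop:schur}
Let $p\ge4$, and suppose that
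\begin{equation}\label{eq:column}
 \E\big[(R^{p-4}\ell_1)(s/v)\big]\le C(1+4/v)^{-\min(a,2\rho)},\qquad v>0 .
\end{equation}
Then $\norm K\le C^{1/p}B_a$.
\end{proposition}

\begin{proof}
Insert $J(v)\le(1+2/v)^{p\rho}M(1+v)$ in \eqref{eq:mink1}. With $v=s/x$ and $F(v)=(1+v)^\gamma M(1+v)/v$, we obtain
\[
 \xi^{\gamma-1}M_{Kg}(\xi)\le B_a^p(1-x)^{\gamma-1}\big(\E[\Phi F^{1/p}]\big)^p .
\]
Let $W(v)=(1+4/v)^j$. H\"older's inequality with three factors gives
\[
 \big(\E[\Phi F^{1/p}]\big)^p\le(\E\Phi)^{p-4}\,(\E W^{1/3})^3\,\E[\Phi^4F/W],
\]
and $(\E W^{1/3})^3\le\E W\le1+Ax^a$ by \eqref{eq:A}. Integrate against $|\mathrm d\xi|/\xi=\mathrm dx/(x(1-x))$ and replace $x$ by $s/v$:
\[
 \norm{Kg}^p\le B_a^p\int_0^\infty\frac{\Phi(v)^4(1+1/v)^2}{W(v)}\,\E\big[(R^{p-4}\ell_1)(s/v)\big]\,M(1+v)(1+v)^{\gamma-2}\dd v .
\]
Finally,
\[
 \Phi(v)^4(1+1/v)^2=\Big(\frac{(1+2/v)^2}{1+1/v}\Big)^{2\rho}\le(1+4/v)^{2\rho}.
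\]
So \eqref{eq:column} bounds the last integral by $C\norm g^p$.
\end{proof}

To check \eqref{eq:column} we compare with $\ell_0(x)=(1-4x)^{-a}\mathbf 1_{(0,1/4)}(x)$.

\begin{lemma}\label{lem:signs}
Let $\ell\ge0$ be bounded on $(0,1)$, with $\ell(x)=1+O(x^a)$. Suppose that $0\le x_1<x_2\le1$, that $\ell\le\ell_0$ on $(x_1,x_2)$, and that $\ell\ge\ell_0$ on $(0,x_1)\cup(x_2,1)$. If
\begin{align}
 \int_0^1\ell(x)\,x^{a-1}\dd x&\le4^{-a}B_a,\label{eq:C0}\\
 \int_0^1(\ell(x)-1)\,x^{a-2}\dd x&\le1/\eps,\label{eq:C1}
\end{align}
then $\E\ell(s/v)\le(1+4/v)^{-a}$ for all $v>0$. Condition \eqref{eq:C1} is not needed if $x_1=0$. Condition \eqref{eq:C0} is not needed if $x_1>0$ and $x_2=1$.
\end{lemma}

\begin{proof}
We have
\[
 \E\ell(s/v)=\frac{v^a}{B_a}\int_0^1\frac{\ell(x)x^{a-1}}{1+vx}\dd x .
\]
For $\ell=\ell_0$ this equals $(1+4/v)^{-a}$, and \eqref{eq:C0} and \eqref{eq:C1} are equalities. For the latter, note that $-x^{-\eps}(1-4x)^\eps/\eps$ is a primitive of $\ell_0x^{a-2}$. Thus $h=(\ell-\ell_0)x^{a-1}$ satisfies $\int h\le0$ and $\int h/x\le0$.

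The function $1/(1+vx)$ is a positive, increasing, concave function of $1/x\in(0,\infty)$. Its chord $c_0+c_1/x$ through $x_1$ and $x_2$ therefore has $c_0,c_1\ge0$. Moreover $h(x)\big((1+vx)^{-1}-c_0-c_1/x\big)\le0$ on $(0,1)$. Integration gives $\int h/(1+vx)\le0$, as required. If $x_1=0$, replace the chord by the constant $1/(1+vx_2)$. If $x_2=1$, replace it by $x_1/((1+vx_1)x)$.
\end{proof}

\begin{lemma}\label{lem:base}
For $1/2<a<1$ and $v>0$, we have $\E\ell_1(s/v)\le(1+4/v)^{-\min(a,2\rho)}$.
\end{lemma}

\begin{proof}
Let $a\le2/3$, so that $A=0$ and $2\rho\le a$. By Jensen's inequality it suffices to prove the conclusion of Lemma \ref{lem:signs} for $\ell=(1-x)^a$. Here $x_1=0$ and $x_2=1/4$. Condition \eqref{eq:C0} holds because $4^a\B(a,1+a)=\B(a,\frac12)\le B_a$.

Let $a>2/3$, so that $j=1-3\eps$ and $2\rho>a$. On $(0,1/4)$ the difference $\ell_1-\ell_0$ has the sign of the concave function $1+Ax^a-(1-x)^{-2\rho}(1-4x)^{-a}$, which vanishes at $0$. So the sign condition holds with $x_2=1/4$.

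Jensen's inequality gives $\B(2a,1+2\rho)\le\big(a/(5a-1)\big)^a\B(a,1+2\rho)$, and $(4a/(5a-1))^a\le8/7$. Also $4^a\B(a,1+2\rho)\le\B(a,\frac12)\le2/a$. Hence, by \eqref{eq:elem},
\[
 \frac{4^a}{B_a}\int_0^1\ell_1x^{a-1}\dd x\le\frac{8\eps}\pi(1+2.03j)=\frac8{3\pi}(1-j)(1+2.03j)<0.97 .
\]
This is \eqref{eq:C0}. Next,
\[
 \int_0^1(\ell_1-1)x^{a-2}\dd x=\frac1\eps-\frac{a+2\rho}\eps\B(a,1+2\rho)+A\,\B(\rho,1+2\rho).
\]
Since $\Gamma(a)\ge1\ge\Gamma(1+\rho)$ and $\Gamma(u+\eps)\le u^\eps\Gamma(u)$,
\[
 \frac{\B(a,1+2\rho)}{\B(\rho,1+2\rho)}=\frac{\Gamma(a)}{\Gamma(\rho)}\,\frac{\Gamma(1+3\rho)}{\Gamma(1+3\rho+\eps)}\ge\rho\,4^{-\eps}.
\]
So \eqref{eq:C1} follows from $7.08\,j\eps/\rho\le a+2\rho$. This is true because $j\eps/\rho=\eps(1-3\eps)/(1-2\eps)\le1/6$ and $a+2\rho\ge4/3$.
\end{proof}

\begin{proposition}\label{prop:large}
If $a>a_*$, the beta formula holds whenever
\[
 p\eta\le\sigma_0:=\frac1{1+3\omega}\log\Big(1+\frac\rho{8\eps}\Big).
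\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:small} we may assume that $p\ge4$. The quantity $\E[(R^q\ell_1)(s/v)]$ is convex in $q$, and Lemma \ref{lem:base} bounds it by $(1+4/v)^{-a}$ at $q=0$. By Proposition \ref{prop:schur}, it is enough to prove the same bound at $q=\sigma_0/\eta$.

Put $x=\delta y/4$. By \eqref{eq:small}, $\sigma_0>0.161$. Lemma \ref{lem:shape}(b) then gives $R^q\le e^{-15.8\sigma_0}<0.08$ for $y\ge20$. For $y\le20$,
\[
 \max(\ell_0,\ell_1)\le1+0.072\,(y/20)^a .
\]
Indeed, $\ell_0\le(1-0.002y)^{-1}$ and $Ax^a\le1.77\cdot0.04\,(1-3\eps)25^\eps(y/20)^a$, while $(1-3\eps)25^\eps\le1.003$. Define
\[
 \ell_2=\Big(1+\frac{(R^q-1)_+}{0.92}\Big)\big(1+0.072(y/20)^a\big)\mathbf 1_{\{y\le20\}} .
\]
Then $R^q\ell_1\le0.08\,\ell_1+0.92\,\ell_2$. So it suffices to apply Lemma \ref{lem:signs} to $\ell_2$, with $x_1=5\delta$ and $x_2=1$. In the variable $y$, condition \eqref{eq:C1} reads
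\begin{equation}\label{eq:goal}
 \int_0^{20}(\ell_2-1)\,y^{a-2}\dd y\le20^{-\eps}/\eps .
\end{equation}

Lemma \ref{lem:shape}(b) and convexity of the exponential function give
\[
 (R^q-1)_+\le\frac\rho{8\eps}\,\frac{(R-1)_+}{\eta}.
\]
This vanishes for $y\ge4$, and $1+0.072(y/20)^a\le1.023$ for $y\le4$. The positive zero $y_0$ of $\psi$ satisfies $y_0^a=(1+\eps/a)^{a/\eps}\le e$, and $\int_0^{y_0}\psi\,y^{a-2}\dd y=y_0^a/\rho$. By Lemma \ref{lem:shape}(a),
\[
 \int_0^4\frac{(R-1)_+}\eta\,y^{a-2}\dd y\le\frac e\rho+12\omega\le\frac{2.84}\rho .
\]
The left side of \eqref{eq:goal} is therefore at most
\[
 \frac{0.072\cdot20^{-\eps}}\rho+\frac{1.023\cdot2.84}{0.92\cdot8\,\eps}\le\frac{0.05\cdot20^{-\eps}+0.395}\eps .
\]
Since $0.95\cdot20^{-0.29}>0.398$, inequality \eqref{eq:goal} holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hold}}
The cases $a\le1/2$ and $p\le4$ have been treated. If $1/2<a\le a_*$ and $p\ge4$, then $R\le1$ by Lemma \ref{lem:ode}. Lemma \ref{lem:base} gives \eqref{eq:column} with $C=1$, and (i) follows.

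Part (ii) is contained in Proposition \ref{prop:large}, because $1/1.03>0.97$. Appendix \ref{app:num} shows that $p=2000$ satisfies the inequality in (ii) for every $a>a_*$. Together with (i), this proves (iii). Finally, if $\alpha\le1400$ and $p>2000$, then $a<0.701<a_*$. So (iv) follows from (i) and (iii).\qed

\section{Failure half-lines beyond the critical ratio}\label{sec:failure}

Throughout this section $a>a_*$. Define
\[
 m(\sigma)=\int_0^e\big(e^{\sigma\psi_0(y)}-1\big)\frac{\dd y}y=\sum_{n\ge1}\frac{(e\sigma)^n}{n^{n+1}} .
\]
Stirling's bound $n!\ge\sqrt{2\pi n}\,(n/e)^n$ and Jensen's inequality for $n^{-1/2}$ give
\begin{equation}\label{eq:m}
 m(\sigma)\ge\sum_{n\ge1}\frac{\sigma^n}{n!}\sqrt{\frac{2\pi}n}\ge\sqrt{\frac{2\pi}\sigma}\;e^\sigma(1-e^{-\sigma})^{3/2}.
\end{equation}

\subsection{A criterion for failure}

\begin{proposition}\label{prop:fail}
Let $p\ge1000$ and $\sigma=e^{-4\omega}p\eta/(1+\eta)$, so that $\sigma\ge0.96\,p\eta$. Then $\norm K>B_a$ provided that
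\begin{equation}\label{eq:crit}
 \exp\Big(-\frac{\pi^2\eps}{6a}-0.061\Big)\,m(\sigma)>\pi\cot\pi\eps+1.203\,(a^{-2}-1)+0.09 .
\end{equation}
In particular, this is the case if $m(\sigma)\ge2.3/\eps$.
\end{proposition}

\begin{proof}
Let $L$ be the value of $\xi$ corresponding to $y=\vartheta e$ in Lemma \ref{lem:shape}(c). Then $L>734.7$, and $R\ge1$ for $\xi\ge L$. For small $\mu>0$ we test $K$ on
\[
 g(w)=w^{-a}\phi(w),\qquad\phi(w)^p=\frac{w/L}{(1+w/L)^{1+\mu}} .
\]
Put $Z=\int_{-\pi/2}^{\pi/2}\cos^{\gamma-2}\theta\dd\theta$. All $o(1)$ terms refer to $\mu\downarrow0$.

We first estimate the input. Uniformly for $|\theta|\le\pi/2$,
\[
 \int_0^\infty|1+ue^{i\theta}|^{-1-\mu}\dd u=\frac1\mu+\log\frac2{1+\cos\theta}+o(1)\le\frac1\mu+\sin^2\theta+o(1).
\]
The mean of $\sin^2\theta$ with weight $\cos^{\gamma-2}\theta$ is $1/\gamma$. Polar coordinates therefore give
\begin{equation}\label{eq:input}
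 \norm g^p/Z\le1/\mu+1/\gamma+o(1).
\end{equation}

For the output, let $I(\theta)=\int_0^\infty|Kg(ue^{i\theta})|^pu^{\gamma-1}\dd u$. The function $|w^aKg(w)|^p$ is subharmonic in $\log w$. It is integrable over every interior substrip, since $K$ is bounded. So its line integral $I$ is convex, as in \cite{HIP}. Also $I$ is even, because $Kg$ is real on the positive axis. Hence $\norm{Kg}^p\ge ZI(0)$.

Write $\xi=Le^t$ with $t\ge0$, and $u=1+v=1+s(1+\xi)$. Let $\E_t$ denote the average $\E[\Phi(v)\,\cdot\,]/\E\Phi(v)$, and put
\[
 Q(t)=\E_t\log(1+L/u),\qquad N(t)=\E_t\log(u/\xi).
\]
Since $\log\phi(u)^p=-(1+\mu)\log(1+L/u)-\mu\log(u/L)$, formula \eqref{eq:real} and Jensen's inequality give
\[
 I(0)\ge B_a^p\int_0^\infty R^p\exp\big(-(1+\mu)Q-\mu N-\mu t\big)\dd t .
\]
We have $\E\Phi\ge R\ge1$. By \eqref{eq:Phi} and dominated convergence, $N$ is bounded and tends to $\E\log s=\pi\cot\pi\eps$ as $t\to\infty$. By \eqref{eq:Phi}, $u\ge s\xi$, and \eqref{eq:Estieltjes},
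\begin{align*}
 0\le Q(t)&\le\E\log(1+e^{-t}/s)+\log(1+L)\,\E(1/u)\\
 &\le\sum_{n\ge0}\Big(\frac{e^{-(n+a)t}}{n+a}-\frac{e^{-(n+1)t}}{n+1}\Big)+L^{-a}\log(1+L)\,e^{-at}.
\end{align*}
Here $L^{-a}\log(1+L)<0.061$. The sum is decreasing in $t$, and termwise estimates give
\[
 \sup Q\le\frac{\pi^2\eps}{6a}+0.061,\qquad\int_0^\infty Q\dd t\le\zeta(3)(a^{-2}-1)+0.086 .
\]
In particular $R^pe^{-Q}-1$ is integrable, and letting $\mu\downarrow0$ yields
\begin{equation}\label{eq:output}
 \frac{\norm{Kg}^p}{ZB_a^p}\ge\frac1\mu-\pi\cot\pi\eps+\int_0^\infty(R^pe^{-Q}-1)\dd t+o(1).
\end{equation}
Now $R^pe^{-Q}-1\ge e^{-\sup Q}(R^p-1)-Q$. Since $|\mathrm dt/\mathrm dy|\ge1/y$, Lemma \ref{lem:shape}(c) gives $\int_0^\infty(R^p-1)\dd t\ge m(\sigma)$. Also $\zeta(3)<1.203$ and $1/\gamma<0.002$. Comparing \eqref{eq:input} with \eqref{eq:output}, we see that \eqref{eq:crit} forces $\norm{Kg}>B_a\norm g$ for small $\mu$.

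For the last assertion, use $\eps<0.29$ and $\pi\cot\pi\eps\le1/\eps-\pi^2\eps/3$. The right side of \eqref{eq:crit} is then at most $1/\eps+0.8\eps+0.09\le1.1/\eps$. The exponential factor on the left exceeds $0.48$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fail}}
If $p\eta\ge\frac32\log(1/\eps)$, then $p>1000$ and $\sigma\ge1.44\log(1/\eps)>1.78$. The right side of \eqref{eq:m} divided by $e^{\sigma/1.44}$ is increasing for $\sigma\ge1.78$, and it exceeds $2.4$ at $1.78$. Hence $m(\sigma)\ge2.4/\eps$, and Proposition \ref{prop:fail} applies.

Let $a=4/5$. From $\B(\frac12,\frac15)=6.26865\ldots$ and $B_a=5.34479\ldots$ we get $\delta=(0.27459\ldots)^5$ and $\eta>1.17\cdot10^{-4}$. For $p\ge15000$ this gives $\sigma>1.68$. The first four terms of the series for $m$ show that $m(\sigma)>8.7$. The left side of \eqref{eq:crit} thus exceeds $0.62\cdot8.7>5.39$. The right side is less than $4.325+0.677+0.09<5.1$.\qed

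\subsection{Proof of Theorem \ref{thm:transition}}
With $u=1/\eps$ we have $1+\rho/(8\eps)=(6+u)/8$. The function $0.97\log((6+u)/8)-\frac18\log u$ is positive at $u=1/0.29$ and increasing from there on. So the first display follows from Theorems \ref{thm:fail} and \ref{thm:hold}(ii).

As $a\to1$ we have $\omega\to0$ and $\eta\to0$. Proposition \ref{prop:large} gives $\eta p_-\ge(1-o(1))\log(1/\eps)$. Proposition \ref{prop:fail} and \eqref{eq:m} give $\eta p_+\le(1+o(1))\log(1/\eps)$. The identity in \eqref{eq:5902} shows that
\[
 \delta^\eps=\tfrac12\big(1+(2\log2-2)\eps+O(\eps^2)\big).
\]
Hence $\eta\sim2e^{-2}\eps\,2^{-1/\eps}$, which gives the asymptotic formula.

For the last claim we may assume that $a>a_*$ and $p\ge4$. Proposition \ref{prop:schur} with $C=(\sup R)^{p-4}$, together with Lemmas \ref{lem:base} and \ref{lem:shape}(b), gives $\norm K\le(1+1.03\eta)B_a<1.0002B_a$.\qed

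\section{Scope of the results}\label{sec:scope}

The set of ratios $a$ for which the beta formula holds at every exponent is now known exactly. For $a>a_*$, Theorem \ref{thm:transition} gives the order of the transition exponent at both ends of the interval. In particular, $p_\pm(a)\asymp(a-a_*)^{-1/(1-a_*)}$ as $a\downarrow a_*$. Since $\eta$ vanishes at both ends, for a fixed $p$ the formula can fail only on a compact subset of $(a_*,1)$.

A complete description would consist of a single curve $p_-(a)=p_+(a)$, and we have not proved that the two coincide. The sufficient condition \eqref{eq:column} passes from any exponent to all smaller ones down to $4$, but it is not known to be necessary. The same gap leaves the infimum of all failing exponents between $2000$ and $15000$. We do not expect either number to be optimal.

\appendix

\section{Beta and gamma inequalities}\label{app:beta}

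Let $1/2<a<1$. The bounds $\sin\pi a\le\pi\eps$ and $\sin\pi a\le4a\eps$, together with $\rho+\eps=a$ and elementary maximization, give
\begin{equation}\label{eq:elem}
 \frac1{B_a}\le\eps,\qquad\frac1{B_a}\le\frac{4a\eps}\pi,\qquad\frac{\rho\eps}a\le3-2\sqrt2<0.1716,\qquad\frac{\rho\eps}{a^2}\le\frac14 .
\end{equation}
The function $\Gamma'/\Gamma$ is increasing and concave. So for $0<c<1$, $d\,\B(d,c)$ increases and $d^c\,\B(d,c)$ decreases with $d>0$. Thus
\begin{equation}\label{eq:Bd}
 d\,\B(d,a)\le\frac{\max(1,d)^\eps}a,\qquad d>0,
\end{equation}
and $a\,\B(a,\frac12)\le2$. Log-convexity of $\Gamma$ and $\Gamma(3/4)=1.225416\ldots$ give
\begin{equation}\label{eq:5902}
 \frac b{\rho B_a}=\frac{\sqrt\pi}{2\,\Gamma(a)\Gamma(\frac32-a)}\le\frac{\sqrt\pi}{2\,\Gamma(\frac34)^2}<0.5902 .
\end{equation}
Partial fractions give, for $0<x<1$,
\begin{equation}\label{eq:Estieltjes}
 \E\frac x{s+x}=\frac{x^a-x}{1-x}\le x^a,\qquad\E\log(1+x/s)=\sum_{n\ge0}\Big(\frac{x^{n+a}}{n+a}-\frac{x^{n+1}}{n+1}\Big).
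\end{equation}
The second identity follows from the first by integration.

Finally, let $j=3a-2>0$. Dropping the factor $1/(1+s)$ and integrating by parts, we find
\[
 \E(1+4x/s)^j-1\le\frac{(4x)^a}{B_a}\,\frac ja\,\B(2\eps,\eps)=\frac32\,\frac{\Gamma(1+2\eps)}{\Gamma(1+a)\Gamma(1+3\eps)}\,j\,(4x)^a .
\]
Since $\Gamma(1+2\eps)\le\Gamma(1+3\eps)^{2/3}$ and $\Gamma>0.885$ on $(0,\infty)$,
\begin{equation}\label{eq:A}
 \E(1+4x/s)^j\le1+1.77\,j\,(4x)^a .
\end{equation}
For $j=0$ this is trivial.

\section{The bounds for \texorpdfstring{$\delta$}{delta} and the exponent 2000}\label{app:num}

By \eqref{eq:5902}, $b(0.71)\le0.5902\cdot0.42\pi/\sin(0.29\pi)<0.99$. Hence $a_*>0.71$. For $a>a_*$, the same inequality gives
\[
 \delta^\eps\le\Lambda(\eps):=0.5902-\frac{\sin\pi\eps}{\pi(1-2\eps)} .
\]
The function $\Lambda$ is concave. Indeed, with $u=\pi\rho/2$, the second derivative of $\rho^{-1}\cos u$ with respect to $\rho$ is $\rho^{-3}(2+2u\tan u-u^2)\cos u>0$.

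At $\eps=0.175$, the convex function $500^{-\eps}-\Lambda(\eps)$ has value greater than $0.0026$ and derivative in $(0,0.01)$. It is therefore positive on $(0,0.29)$. This proves \eqref{eq:small}.

The derivative of $\eps^{-1}\log\Lambda$ has the sign of $\eps\Lambda'/\Lambda-\log\Lambda$. This expression decreases, by concavity, and it is below $-0.4$ at $\eps=0.2$. So $\Lambda^{1/\eps}$ decreases for $\eps\ge0.2$, as long as $\Lambda>0$. We have
\[
 \Lambda(0.2)<0.2784,\qquad\Lambda(0.22)<0.2279,\qquad\Lambda(0.25)<0.14005 .
\]
For $p=2000$, the inequality in Theorem \ref{thm:hold}(ii) reads
\[
 2000\,\delta\le Y(\eps):=1.94\Big(\frac1\eps+\frac1{1-2\eps}\Big)\log\Big(1+\frac{1-2\eps}{8\eps}\Big).
\]
Both variable factors of $Y$ decrease on $(0,0.29]$. In the table, the first row of bounds uses $\delta\le1/500$ in the first column and $\Lambda^{1/\eps}$ at the left endpoint in the others. The second row uses $Y$ at the right endpoint.
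\[
\begin{array}{c|cccc}
 \eps&(0,0.2]&[0.2,0.22]&[0.22,0.25]&[0.25,0.29)\\\hline
 2000\,\delta\le&4&3.35&2.41&0.77\\
 Y(\eps)\ge&4.11&3.39&2.59&1.88
\end{array}
\]
Thus the inequality holds for every $a>a_*$.

\end{document}
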